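# Attainment of the Viscous Growth Law in Three-Dimensional Binary Fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the equations of viscous capillary flow have smooth, initially well-mixed solutions that obey dynamical scaling and the growth law $R=R_0+\gamma t/3\eta$, to any accuracy and over any number of decades. The known upper bound $n\le1$ on the growth exponent is therefore sharp. We also prove that the largest prefactor that can be sustained at equal volume fractions lies between $1/3$ and $\pi$.

---

A binary mixture quenched into its coexistence region breaks up into domains, whose size $R(t)$ increases as interfacial area is lost. At late times one expects a power law, $R\sim t^n$, and a pair-correlation function that depends on distance only through $r/R(t)$. Transport by diffusion gives $n=1/3$ [1]. In a concentrated fluid the interfaces also drive a flow. By balancing the interfacial tension $\gamma$ against the viscosity $\eta$, Siggia argued that $R\simeq b\gamma t/\eta$, with a dimensionless prefactor $b$ [2]. This should hold until inertia becomes important [3].

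Support for the linear law has come from experiment [4] and simulation. Laradji, Toxvaerd and Mouritsen observed it by molecular dynamics and reported $b=0.11\pm0.01$ [5]. The larger lattice-Boltzmann study of Kendon *et al.* gave $b\approx0.07$ and attributed earlier, higher values to residual diffusion [6]. Even there, a single run followed the domain size over a factor of only three or four.

The rigorous theory is one-sided. Building on the method of Kohn and Otto [7], Brenier, Otto and Seis [8] and Otto, Seis and Slepčev [9] proved that viscous coarsening of a well-mixed state is at most linear in a time-averaged sense, with an unspecified constant. No matching lower bound can hold for all initial states, since flat layers do not move. The question is whether *any* well-mixed state keeps up linear growth. Flows that change the scale of a pattern at the optimal rate are known [10], but their velocity is prescribed, whereas here it must be generated by the interfaces. To our knowledge the question has remained open. We answer it affirmatively and bracket the optimal constant.

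We consider the sharp-interface model of the viscous regime, for two fluids of equal viscosity in a periodic cube. The order parameter $\phi=\pm1$ has volume average $\langle\phi\rangle=0$, and

$$\partial_t\phi+u\cdot\nabla\phi=0,\qquad \nabla\cdot u=0,\tag{1}$$

$$\eta\nabla^2u-\nabla p+\gamma\nabla\cdot[(I-\hat n\otimes\hat n)\,\delta_\Gamma]=0,\tag{2}$$

where $\Gamma$ is the interface and $\hat n$ its normal. We define $R(t)$ as the volume per unit interfacial area, so that the energy balance reads

$$\gamma\,\frac{d}{dt}\frac1R=-\eta\langle|\nabla u|^2\rangle.\tag{3}$$

Let $G(r,t)$ be the spherically averaged correlation function of $\phi$. The Fourier coefficients of $\phi$ satisfy $\sum_q|\phi_q|^2=1$, and we define a mixing length $\ell$ by $\ell^2=\sum_q|\phi_q|^2/q^2$. A state is well mixed if $\ell$ is of order $R$.

Our first result is the following. *For any $R_0$, $t_1$ and $\epsilon>0$ there are a cube and a solution of Eqs. (1) and (2), with smooth disjoint interfaces for $0\le t\le t_1$, such that throughout this interval*

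$$\left|\frac{R(t)}{R_0+\gamma t/3\eta}-1\right|\le\epsilon,\qquad \ell(0)\le0.3R_0,\tag{4}$$

$$|G(r,t)-g(r/R(t))|\le\epsilon\quad\text{for } r\le R(t)/\epsilon.\tag{5}$$

Here $g(x)=x^{-1}\int_0^x\Delta$, where $\Delta$ has period 2 and $\Delta(x)=1-2|x|$ for $|x|\le1$. Since $g$ first changes sign at $x=1$, the first zero of $G$, which is one of the domain sizes used in Ref. [5], follows the same growth law.

Our second result limits the prefactor. *Every solution with $\langle\phi\rangle=0$, in a cube of any size, satisfies for all $t$*

$$\int_0^t\frac{dt'}{R(t')}\ \ge\ \int_0^t\frac{dt'}{R_1+\pi\gamma t'/\eta},\qquad R_1=\frac{22\,\ell(0)^2}{R(0)}.\tag{6}$$

This uses only Eq. (1) in the weak sense and Eq. (3) as an inequality ($\le$) between any two times. It therefore remains valid through pinch-off and coalescence.

We set $\gamma=\eta=R_0=1$ and begin with the first result. A stack of flat layers that is free to contract along the layers thickens at exactly the speed $1/3$. The obstacle is that the stack changes shape without limit, while the cube is fixed. We shall fold the stack repeatedly into mirror twins, so that every part contracts freely while the whole keeps its shape. Twinning is familiar from martensites [11], and iterated herringbone laminates from the theory of composites [12]. We first study ideal laminates with infinitely separated scales, then find the folding, and finally show that true solutions follow the ideal ones.

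An ideal laminate is specified by unit vectors $N_1,\dots,N_J$, a vector $m_0=\beta e_3$ with $\beta>0$, and bounded vector amplitudes $a_j(\theta_1,\dots,\theta_j,t)$. The angles $\theta_j$ label position at successively finer scales. Let $E_j$ denote the average over $\theta_{j+1},\dots,\theta_J$, and let $E=E_0$. We require $a_j\cdot N_j=0$ and $E_{j-1}a_j=0$, and put $F_0=I$ and

$$F_j=F_{j-1}(I+a_j\otimes N_j),\qquad m=F_J^{-T}m_0,\qquad \Sigma=|m|I-\frac{m\otimes m}{|m|}.\tag{7}$$

The $F_j$ are deformation gradients of determinant one. The vector $m$ is normal to the layers, $|m|$ is the area density, and $\Sigma$ is the capillary stress [13]. The velocity gradients $L_j=\dot F_jF_j^{-1}$ obey

$$L_j=L_{j-1}+c_j\otimes\nu_j,\qquad \nu_j=\frac{F_{j-1}^{-T}N_j}{|F_{j-1}^{-T}N_j|},\qquad c_j=|F_{j-1}^{-T}N_j|\,F_{j-1}\dot a_j.\tag{8}$$

With $\Sigma_j=E_j\Sigma$, we define the dynamics by the balance of shear forces at each scale,

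$$c_j=-(I-\nu_j\otimes\nu_j)(\Sigma_j-\Sigma_{j-1})\nu_j.\tag{9}$$

This is a locally Lipschitz ordinary differential equation for the $a_j$ in the supremum norm, and it preserves both constraints.

Its solutions exist for all $t\ge0$. To see this, let $\rho_j=E_j|m|$. From $\partial_t|m|=\Sigma:L_J$, Eq. (9) and $E_{i-1}c_i=0$ we obtain

$$\dot\rho_j=\Sigma_j:L_j-\sum_{i>j}E_j|c_i|^2 .$$

Hence $\dot\rho_0\le0$, and for $j\ge1$

$$\dot\rho_j\le\Sigma_j:L_{j-1}+c_j\cdot\Sigma_{j-1}\nu_j-|c_j|^2\le2|L_{j-1}|\rho_j+\rho_{j-1}^2 .$$

Since $|c_j|\le\rho_j+\rho_{j-1}$, induction on $j$ bounds $\rho_j$, $L_j$, $F_j$ and $a_j$ on $[0,t_1]$, uniformly over bounded sets of initial data.

Two further properties will be needed. On such sets the solution depends continuously on the data in $L^2(d\theta)$, because the $E_j$ are contractions and all other operations are smooth and pointwise. Also, if the data are trigonometric polynomials, the solution is analytic in $\theta$ in a fixed complex strip for $t\le t_1$. This follows from analytic dependence on the data, since the equation is analytic and commutes with translations of $\theta$.

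We now construct the folding. Consider a finite binary tree in which each internal node $w$ is a laminate of its two children $w\pm$, in equal proportions and with unit normal $\nu_w$. Each leaf is a flat stack with its own vector $m$. Let $\Sigma_w$ be the mean of $\Sigma$ over the leaves below $w$. For a prescribed velocity gradient $L_{\rm root}(t)$, the analogue of Eqs. (7)–(9) is

$$\begin{aligned}
&L_{w\pm}=L_w\pm c_w\otimes\nu_w, &&c_w=-\tfrac12(I-\nu_w\otimes\nu_w)(\Sigma_{w+}-\Sigma_{w-})\nu_w,\\
&\dot m=-L_{\rm leaf}^Tm, &&\dot\nu_w=-(I-\nu_w\otimes\nu_w)L_w^T\nu_w .
\end{aligned}\tag{10}$$

We call a solution *free* if two conditions hold. First, $L_{\rm root}=\mathrm{diag}(\dot\lambda_1,\dot\lambda_2,\dot\lambda_3)$ with $\sum_i\lambda_i=0$ and $\lambda(0)=0$. Second, in every leaf

$$|m|=(1+t/3)^{-1},\qquad L+L^T+\Sigma=\tfrac23|m|I .$$

A single leaf with $m=e_1/(1+t/3)$ and $\lambda=(1,-\frac12,-\frac12)\ln(1+t/3)$ is free.

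From any free solution we obtain another by twinning. Choose $0<\alpha<1$, and rotate the solution about $e_3$, by a time-dependent angle, so that the material vector $(\sqrt\alpha\,e^{\lambda_1},\sqrt{1-\alpha}\,e^{\lambda_2},0)$ always points along $e_1$. A rigid rotation preserves Eqs. (10) and the conditions on the leaves. The root gradient now has $e_1$ as an eigenvector, so it has the form $\mathrm{diag}(\dot\lambda')+c\,e_1\otimes e_2$, with

$$e^{2\lambda_1'}=\alpha e^{2\lambda_1}+(1-\alpha)e^{2\lambda_2},\qquad\lambda_1'+\lambda_2'=\lambda_1+\lambda_2,\qquad\lambda_3'=\lambda_3 .$$

Its mirror image in the plane normal to $e_2$ has the same $\lambda'$ and the opposite $c$. We join the two copies under a new root with normal $e_2$ and gradient $\mathrm{diag}(\dot\lambda')$. All leaves have the same value of $L+L^T+\Sigma$, so averaging over each copy gives

$$\Sigma_+-\Sigma_-=-2c\,(e_1\otimes e_2+e_2\otimes e_1).$$

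This implies the force balance at the new root, and the new tree is free. Any pair of axes can be used in the same way.

Twinning changes only the difference $\chi=\lambda_1-\lambda_2$, according to

$$\chi'=\ln\cosh(\chi-\chi_0)+\text{const},\qquad \dot\chi'=\tanh(\chi-\chi_0)\,\dot\chi,\qquad\tanh\chi_0=1-2\alpha.\tag{11}$$

This map folds the history of the strain. If $\chi_0$ is the midpoint of the range of $\chi$ on $[0,t_1]$, that range is at least halved. By repetition we can make $\max|\dot\chi|$ as small as we wish, which replaces $\dot\lambda_1$ and $\dot\lambda_2$ by their mean to any accuracy. Alternate averaging of the pairs $(1,2)$ and $(2,3)$ sends every vector with zero sum to zero. Finitely many twinnings therefore make $\kappa=\max_{t\le t_1}|\dot\lambda|$ arbitrarily small.

Once $\kappa$ is small it can be reduced much faster. Equation (11) then gives $\dot\chi'=(2\alpha-1)\dot\chi+O(t_1\kappa^2)$. Twin the pairs $(1,2)$, $(2,3)$ and $(1,3)$ in turn, with $\alpha=\frac12,\frac23,\frac12$. To first order, $\dot\lambda$ becomes successively a multiple of $(1,1,-2)$, a multiple of $(1,0,-1)$, and zero. These three steps thus replace $\kappa$ by at most $C(t_1)\kappa^2$. Consequently, for some $d_0$ and every $k$, there is a free tree of depth $d=d_0+3k$ with $\kappa\le2^{-2^k}$.

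We can now hold the root fixed. For $|m|\le2$ and $|L_{\rm root}|\le1$, the system (10) for the variables $m$ and $\nu_w$ has Lipschitz constant at most $Cd$ in the maximum norm, with $C$ absolute. The reason is that each $L_w-L_{\rm root}$ is a sum of at most $d$ uniformly bounded, uniformly Lipschitz terms. By Gronwall's inequality, replacing $L_{\rm root}$ by zero changes the solution on $[0,t_1]$ by at most $C\kappa t_1e^{Cdt_1}$. This tends to zero as $k\to\infty$.

To write the tree in the form (7), let $m_w$ be the mean of $m$ below $w$ at $t=0$. By induction, the root value is nonzero and lies along a coordinate axis. Indeed, a twinning rotates it about $e_3$ through an acute angle and then removes its component along $e_2$. It follows that at every internal node $m_w$ is nonzero and orthogonal to $\nu_w$, while $m_{w+}-m_{w-}$ is parallel to $\nu_w$.

Choose axes so that the root value is $m_0=\beta e_3$. Starting from $F_{\rm root}=I$, take $N_w$ along $F_w^T\nu_w$ and set $F_{w\pm}=F_w(I\pm a_w\otimes N_w)$. Since $m_0$ is not parallel to $N_w$, we can choose $a_w\perp N_w$ so that $F_{w\pm}^{-T}m_0=m_{w\pm}$. Number the internal nodes $1,\dots,J$, ancestors first, and let $\theta$ select a path by the sign of $\sin\theta_j$ at node $j$. For the node $w$ numbered $j$, put $a_j=a_w\,\mathrm{sgn}\sin\theta_j$ if the path visits $w$, and $a_j=0$ otherwise. Equation (9) preserves this form and reduces to Eqs. (10) with $L_{\rm root}=0$.

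Finally, we replace these initial data by their Fejér means. These respect the constraints and the supremum bounds, and they converge in $L^2$. For any $\epsilon'>0$ we thereby obtain a solution of Eq. (9), analytic in $\theta$, with

$$\max_{t\le t_1}E\,\big||m|-(1+t/3)^{-1}\big|\le\epsilon',\qquad E\,|m(0)|^{-2}\le1.01.\tag{12}$$

Having fixed this ideal laminate, we turn to the true interfaces. Let $M$ be odd. We describe the interfaces as the images of the planes $y_3\in(2\pi/M)\mathbb Z$ under a diffeomorphism $X(y,t)$, with $X-y$ of period $2\pi$ in each variable. The two fluids fill alternate gaps. Translation by $2\pi e_3$ exchanges them, so $\phi$ is periodic with zero mean in the doubled cube. We temporarily give the interfaces the tension $2\pi\beta/M$. Dilating all lengths by $M/2\pi\beta$ at the end restores $\gamma=1$ and leaves time unchanged.

Put $F=\nabla X$ and $v=u\circ X$, and regard $p$ as a function of $y$. Equations (1) and (2) say that $\partial_tX=v$ on the planes, and that for all periodic test fields $\zeta$

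$$\langle(\nabla v\,A-p\,\mathrm{cof}F):\nabla\zeta\rangle=-\langle P:\nabla\zeta\rangle_M,\qquad\mathrm{cof}F:\nabla v=0.\tag{13}$$

Here $\langle\cdot\rangle_M$ is the average over the planes, and

$$A=(\det F)F^{-1}F^{-T},\qquad P=\beta\,\frac{\partial|Fe_1\times Fe_2|}{\partial F}.$$

Note that $Pe_3=0$, and that $P=\Sigma F_J^{-T}$ when $F=F_J$.

We set $\theta_j=k_j\cdot y$ with $k_j\in\mathbb Z^3$, and take the limit

$$k_j/|k_j|\to N_j,\qquad|k_j|/|k_{j+1}|\to0,\qquad|k_J|/M\to0.\tag{14}$$

Below, $o(1)$ refers to this limit and is uniform for $t\le t_1$. Constants may depend on the ideal laminate, but not on the $k_j$ or $M$. Let $W_j$ be the primitive of $F_{j-1}a_j$ with respect to $\theta_j$ that has zero mean in $\theta_j$. Our approximate solution is

$$\bar X=y+\sum_j\frac{W_j}{|k_j|},\qquad\bar v=\partial_t\bar X,\qquad\bar p=\sum_j\nu_j\cdot(\Sigma_j-\Sigma_{j-1})\nu_j .$$

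Then $\bar F=\nabla\bar X=F_J+o(1)$ and $\nabla\bar v=\dot F_J+o(1)$, as functions of $\theta$ in a fixed complex strip. The map $\bar X$, and any $C^1$-small periodic perturbation of it, is a local diffeomorphism of the torus homotopic to the identity, hence a diffeomorphism.

The error must be measured in a norm that does not deteriorate in the limit (14). We combine two known devices: treating rapid phases as independent variables [14], and using exponential Fourier weights that decrease in time [15].

Group the wavevectors $\xi\in\mathbb Z^3$ into classes modulo $Me_3$. Let $|\xi|_*$ be the least number of steps $\pm e_i$, $\pm k_j$ needed to reach the class of $\xi$ from zero, and let $\xi_\parallel=(\xi_1,\xi_2)$. With constants $\delta\le1$ and $K$ to be chosen, define

$$\omega(\xi)=(1+\delta|\xi|_*)^{J+4}e^{\sigma|\xi_\parallel|},\qquad\sigma=\frac{K(t_1+1-t)}M,\qquad\Lambda(\xi)=1+\frac{|\xi_\parallel|}M.\tag{15}$$

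Both $\omega$ and $\Lambda$ are constant on classes, and $\omega$ is even and submultiplicative. We use them also as Fourier multipliers. Introduce the norms

$$\|f\|^2=\sum_\xi\omega^2|f_\xi|^2,\qquad[f]^2=\sum_{\rm classes}\omega^2\Big(\sum_{\xi\in\rm class}|f_\xi|\Big)^2 .$$

They agree on band-limited functions, meaning those with spectrum in $|\xi_3|<M/2$. Let $\mathcal If$ be the band-limited function that equals $f$ on the planes. It is obtained by summing the coefficients in each class, so both $\|f\|$ and $\|\mathcal If\|$ are at most $[f]$. Moreover,

$$\begin{gathered}\sup|f|\le C[f],\qquad\|fh\|\le C[f]\,\|h\|,\qquad[fh]\le C[f][h],\\ [\Lambda^{1/2}(fh)]\le C\big([\Lambda^{1/2}f][h]+[f][\Lambda^{1/2}h]\big),\end{gathered}\tag{16}$$

where $C$ depends only on $J$ and $\delta$. The first inequality is that of Cauchy and Schwarz, since the sum of $(1+\delta|\xi|_*)^{-2J-8}$ over classes is dominated by a convergent sum over $\mathbb Z^{J+3}$. For the others, use the subadditivity of $\Lambda^{1/2}$ and

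$$\omega(\xi+\xi')\le2^{J+4}\big(\omega(\xi)e^{\sigma|\xi'_\parallel|}+e^{\sigma|\xi_\parallel|}\omega(\xi')\big).$$

Then apply Young's convolution inequality within classes and over classes, followed by the same Cauchy–Schwarz bound.

Analytic functions of $\theta$ are uniformly bounded in these norms. The harmonic $h_le^{il\cdot\theta}$ has wavevector $\xi(l)=\sum_jl_jk_j$, with $|\xi(l)|_*\le\sum_j|l_j|$, and $\sigma|k_J|\to0$. For $h$ analytic in a fixed strip we therefore have, sufficiently far into the limit,

$$\sum_l(\omega\Lambda)(\xi(l))\,|h_l|\le C\sup_{\rm strip}|h|,\tag{17}$$

with terms that decay exponentially in $l$, uniformly. The constant is independent of $K$.

The discreteness of the interfaces costs only a factor $\Lambda^{1/2}$. For nonzero $\xi$ with $|\xi_3|<M/2$,

$$|\xi|^2\sum_{i\in\mathbb Z}\frac1{|\xi+iMe_3|^2}\le1+\sum_{i\ne0}\frac{|\xi_\parallel|^2+M^2/4}{|\xi_\parallel|^2+i^2M^2/4}\le C\Lambda(\xi).$$

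The Cauchy–Schwarz inequality in each class then gives

$$\|\Lambda^{-1/2}\nabla\mathcal I\zeta\|\le C\|\nabla\zeta\|,\tag{18}$$

and the same holds with the weight $\omega^{-1}$ in place of $\omega$.

We next check that the approximate solution satisfies Eq. (13) up to $o(1)$. Let $\Pi$ be the $L^2$ projection onto gradients of periodic fields. We measure a force $\zeta\mapsto\langle T:\nabla\zeta\rangle$ by $\|\Pi T\|$. By Eq. (17),

$$\mathrm{cof}\bar F:\nabla\bar v=o(1),\qquad\nabla\bar v\,A(\bar F)-\bar p\,\mathrm{cof}\bar F+P(\bar F)=T+o(1),$$

where $T=BF_J^{-T}$ and $B=L_J+\Sigma-\bar pI$. Write $B_j=E_jB$. Equation (9) and the choice of $\bar p$ give $(B_j-B_{j-1})\nu_j=0$, and so

$$B_jF_j^{-T}=B_jF_{j-1}^{-T}-(B_{j-1}F_{j-1}^{-T}N_j)\otimes a_j .$$

Downward induction yields $E_jT=B_jF_j^{-T}$, and then $(E_jT-E_{j-1}T)N_j=0$. Thus $T_lN_j=0$ whenever the last nonzero entry of $l$ is the $j$th. For such $l$ the direction of $\xi(l)$ tends to $\pm N_j$. Since $\Pi$ removes constants and sends $T_l$ to $(T_l\xi)\otimes\xi/|\xi|^2$, dominated convergence gives $\|\Pi T\|=o(1)$.

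Replacing $\langle\cdot\rangle$ by $\langle\cdot\rangle_M$ in the capillary term adds, to each harmonic of $P(\bar F)$, copies at $\xi+iMe_3$ with $i\ne0$. Because $Pe_3=0$, the projection multiplies their sizes by at most $|\xi_\parallel|/|\xi+iMe_3|$. The sum of the squares of these factors is at most $C\Lambda$, and it tends to zero for each fixed $l$. This error is therefore also $o(1)$.

To correct the approximation we need to invert the operator

$$\mathcal L_F(\nabla v,p)=\big(\Pi(\nabla v\,A-p\,\mathrm{cof}F),\ \mathrm{cof}F:\nabla v\big),$$

which acts on pairs consisting of a gradient and a function of zero mean. It is the periodic Stokes operator in new coordinates. Hence $\mathcal L_{\bar F}$ is invertible in $L^2$, with a bound that depends only on $\sup|\bar F|$ and $\sup|\bar F^{-1}|$.

For each of its coefficients $h$, submultiplicativity bounds the $L^2$ operator norm of $\omega h\omega^{-1}-h$ by $\sum_l(\omega(\xi(l))-1)|h_l|$. In the limit (14) this is as small as we wish if $\delta$ is small. We fix such a $\delta$, independently of $K$. Then $\mathcal L_{\bar F}$ has a uniformly bounded inverse in the norm $\|\cdot\|$ as well.

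Now let $X=\bar X+Y$, where $Y$ is band-limited and $\|\nabla Y\|\le\epsilon_0$ for a small constant $\epsilon_0$. The functions $A$, $\mathrm{cof}$ and $P$ are analytic near the compact range of $F_J$. Their Taylor coefficients of order $i$ at $\bar F$ are thus analytic in $\theta$ and bounded by $C^{i+1}$ in a fixed strip. Summing the Taylor series with Eqs. (16) and (17) gives

$$\begin{gathered}[A(F)-A(\bar F)]+[\mathrm{cof}F-\mathrm{cof}\bar F]\le C\|\nabla Y\|,\\ [\Lambda^{1/2}(P(F)-P(\bar F))]\le C\|\Lambda^{1/2}\nabla Y\|.\end{gathered}\tag{19}$$

By the first bound, $\mathcal L_F$ remains uniformly invertible, and $(\mathcal L_F-\mathcal L_{\bar F})(\nabla\bar v,\bar p)$ has norm at most $C\|\nabla Y\|$. Since $Pe_3=0$, we have $\langle P:\nabla\zeta\rangle_M=\langle\mathcal IP:\nabla\mathcal I\zeta\rangle$. The second bound and Eq. (18) with weight $\omega^{-1}$ then show that the capillary force changes by at most $C\|\Lambda^{1/2}\nabla Y\|$. The solution of Eq. (13) therefore satisfies

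$$\|\nabla(v-\bar v)\|\le C\|\Lambda^{1/2}\nabla Y\|+o(1).\tag{20}$$

We evolve the correction by

$$\partial_tY=\mathcal I(v-\bar v),\qquad Y(0)=0,$$

choosing the free additive constant in $v$ so that $\langle Y\rangle=0$. This makes $\partial_tX=v$ on the planes, as required. From Eqs. (18) and (20), and $\partial_t\omega=-K(\Lambda-1)\omega$, we find

$$\frac12\frac d{dt}\|\nabla Y\|^2\le(C_1-K)\|\Lambda^{1/2}\nabla Y\|^2+K\|\nabla Y\|^2+o(1),\tag{21}$$

with $C_1$ independent of $K$. We take $K=C_1$. Gronwall's inequality gives $\|\nabla Y\|=o(1)$ on $[0,t_1]$, so the condition $\|\nabla Y\|\le\epsilon_0$ is never violated.

The same estimate proves existence. Truncating the evolution of $Y$ to finitely many $\xi_\parallel$ gives an ordinary differential equation that obeys Eq. (21). At fixed $M$ we have $\sigma\ge K/M>0$, so $Y$ and $\partial_tY$ are bounded in every $C^k$, uniformly in the truncation. A subsequence converges as the truncation is removed. Since $v\in H^1$ depends continuously on $X\in C^2$, the limit solves the full problem. Its interfaces are smooth and disjoint, and $\sup|\nabla X-F_J|=o(1)$.

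It remains to read off the observables, after the dilation. As a function of position, $\psi=My_3/2\pi$ has gradient $m+o(1)$, and $\phi=(-1)^{\lfloor\psi\rfloor}$. The vector $m$ changes by $o(1)$ over bounded distances. Also, $\theta$ and $\psi$ modulo 2 become jointly equidistributed, because each fixed nontrivial harmonic eventually has a nonzero wavevector. Likewise $\theta$ becomes equidistributed over the planes. Since $\Delta$ is the autocorrelation function of the square wave, we obtain, for bounded $r$,

$$1/R=E|m|+o(1),\qquad G(r,t)=E\,g(|m|r)+o(1).$$

With Eq. (12), this proves the growth law in Eq. (4) and the scaling law (5).

To bound $\ell(0)$, let $M\to\infty$ at fixed $k_j$, and note that $X(\cdot,0)$ does not depend on $M$. Write $\phi=Z''(\psi)$ with $Z$ periodic, so that $Z'$ is a triangular wave of mean square $1/12$. With $f=\nabla\psi/|\nabla\psi|^2$,

$$\phi=\nabla\cdot\big(Z'f-Zf\,\nabla\cdot f\big)+Z\,\nabla\cdot(f\,\nabla\cdot f).$$

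Here $\nabla\cdot f=O(M^{-1})$, and the last term is $O(M^{-2})$ in a cube of side $O(M)$. Both corrections contribute $O(M^{-1})$ to $\ell$. Hence $\ell(0)^2\le\frac1{12}E|m(0)|^{-2}+o(1)<0.09$, which completes the proof of the first result.

We now turn to the prefactor for arbitrary solutions. We follow the strategy of Refs. [7,8], but use the logarithmic moment

$$V=-\sum_q|\phi_q|^2\ln|q| .$$

Léger [16] showed that $|\dot V|$ is bounded by an unspecified multiple of the rms velocity gradient. We need the explicit form

$$|\dot V|\le\sqrt\pi\,\langle|\nabla u|^2\rangle^{1/2}.\tag{22}$$

Let $U_\mu=(\mu-\nabla^2)^{-1}\phi$, and let $S$ be the symmetric part of $\nabla u$. Then

$$V=\frac12\int_0^\infty\Big(\langle\phi U_\mu\rangle-\frac1{1+\mu}\Big)d\mu .$$

Equation (1) and an integration by parts give $\frac d{dt}\langle\phi U_\mu\rangle=2\langle\nabla U_\mu\cdot S\nabla U_\mu\rangle$. Therefore

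$$\dot V=\langle S:Q\rangle,\qquad Q=\int_0^\infty\nabla U_\mu\otimes\nabla U_\mu\,d\mu .$$

The tensor $Q$ is positive semidefinite, and its trace $\Theta$ has mean 1. Its traceless part has norm at most $\sqrt{2/3}\,\Theta$, while $S$ is traceless with $\langle|S|^2\rangle=\frac12\langle|\nabla u|^2\rangle$. Equation (22) thus follows from the bound $\langle\Theta^2\rangle\le3\pi$, which also justifies exchanging the integrations above.

To prove that bound, put $\phi_s=e^{s\nabla^2}\phi$, so that $U_\mu=\int_0^\infty e^{-\mu s}\phi_s\,ds$. Hilbert's integral inequality and Jensen's inequality $|\nabla\phi_{2s}|^2\le e^{s\nabla^2}|\nabla\phi_s|^2$ give

$$\Theta=\iint\frac{\nabla\phi_s\cdot\nabla\phi_{s'}}{s+s'}\,ds\,ds'\le\pi\int_0^\infty|\nabla\phi_s|^2ds\le\pi H,\qquad H=2\int_0^\infty e^{s\nabla^2}|\nabla\phi_s|^2ds .$$

We use the standard probabilistic representation of such square functions [17]. Run a Brownian motion with generator $\nabla^2$, from a uniformly distributed point, for a time $s_1$. Along its path, $\phi_{s_1-s}$ is a continuous martingale with values in $[-1,1]$. By time reversal, the expectation of its quadratic variation given the endpoint is the integral defining $H$, cut off at $s_1$.

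A continuous martingale is a time-changed Brownian motion. Its quadratic variation is therefore stochastically dominated by the time $\tau$ at which a standard Brownian motion started at 0 leaves $[-1,1]$. The alternating eigenfunction series for this time gives $\mathrm{Prob}(\tau>s)\le(4/\pi)e^{-\pi^2s/8}$.

Now $\Theta(\Theta-2\pi)\le\pi^2H(H-2)_+$, and the right side is convex and nondecreasing in $H$. Applying Jensen's inequality and letting $s_1\to\infty$, we get

$$\langle\Theta^2\rangle\le2\pi+4\pi\int_2^\infty(2s-2)e^{-\pi^2s/8}ds=2\pi+4\pi e^{-\pi^2/4}\Big(\frac{16}{\pi^2}+\frac{128}{\pi^4}\Big)<2.996\,\pi .$$

This establishes Eq. (22).

The moment $V$ is tied to the two lengths by

$$\ln R-\tfrac12\ln22\le V\le\ln\ell.\tag{23}$$

The upper bound is Jensen's inequality. For the lower bound, note that $1-\langle\phi\,\phi(\cdot+z)\rangle$ is at most $2\int_\Gamma|z\cdot\hat n|$ divided by the volume. A Gaussian average over $z$ yields

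$$\sum_q|\phi_q|^2(1-e^{-sq^2})\le\sqrt{s/s_0},\qquad s_0=\pi R^2/16 .$$

We integrate against $ds/s$ from 0 to $s_0$ and use $\int_0^{s_0}(1-e^{-sq^2})\,ds/s\ge\ln(s_0q^2)+\gamma_E$, where $\gamma_E$ is Euler's constant. The result is $2V\ge\ln s_0+\gamma_E-2$. Equation (23) follows because $16e^{2-\gamma_E}/\pi<22$.

Let $\Xi=\int_0^tdt'/R$. Equation (3), or the corresponding inequality, gives $\int_0^tR\langle|\nabla u|^2\rangle dt'\le\ln[R(t)/R(0)]$. By Eq. (22),

$$V(t)-V(0)\le\frac12\int_0^t\Big(R\langle|\nabla u|^2\rangle+\frac\pi R\Big)dt'\le\frac12\ln\frac{R(t)}{R(0)}+\frac\pi2\,\Xi.\tag{24}$$

Together with Eq. (23), this says that $R\le R_1e^{\pi\Xi}$, or equivalently $\frac d{dt}e^{\pi\Xi}\ge\pi/R_1$. Integration gives Eq. (6).

Let $b_*$ be the infimum of the numbers that can replace $\pi$ in Eq. (6), when any fixed constant is allowed in place of 22. For the solutions (4), $R_1$ stays bounded as $t_1\to\infty$, and $\Xi(t_1)\le3(1-\epsilon)^{-1}\ln(1+t_1/3)$. We conclude that

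$$\tfrac13\le b_*\le\pi.\tag{25}$$

Since $\Xi$ grows only logarithmically, no bound of this type with an exponent $n<1$ can hold.

Among ideal laminates the value $1/3$ is optimal. For any solution of Eq. (9), take $1/R=E|m|$ and $V=-E\ln|m|$, so that $V\ge\ln R$. With $S$ the symmetric part of $L_J$, we have $-\frac d{dt}R^{-1}=\sum_jE|c_j|^2=2E|S|^2$ and $|\dot V|\le(\frac23E|S|^2)^{1/2}$. Equation (24) then holds with $1/3$ in place of $\pi$.

Other prefactors also occur. Start from the leaf $m=e_1/(1+t/4)$, $\lambda=(1,-1,0)\ln(1+t/4)$, and twin only the pair $(1,2)$. The stress $L+L^T+\Sigma=|m|\,\mathrm{diag}(\frac12,\frac12,1)$ is again common to all leaves, and a single twinning with $\alpha=\frac12$ squares $\kappa$. The same proof then gives $b=1/4$, with the same function $g$. Dynamical scaling therefore does not determine the prefactor, even when the scaling function is known. With the $k_j$ chosen in the plane of twinning the flow is two-dimensional, so linear growth is attained in two dimensions as well.

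These results concern the viscous model (1) and (2), without inertia, diffusion or noise. Our initial states are well mixed in composition, but their layer orientations are correlated over long distances, and both the state and the cube depend on $t_1$. We have not shown that the random bicontinuous pattern left by a quench grows linearly. The prefactors measured for that pattern [4–6] refer to other definitions of the domain size and should not be identified with $b_*$, whose exact value remains open.

In conclusion, capillary forces alone can coarsen a well-mixed binary fluid linearly in time, with dynamical scaling, over arbitrarily many decades and without any change of topology. Siggia's exponent $n=1$ is thus the optimal growth exponent of the viscous model, and the optimal prefactor lies between $1/3$ and $\pi$.

---

[1] I. M. Lifshitz and V. V. Slyozov, J. Phys. Chem. Solids **19**, 35 (1961).

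[2] E. D. Siggia, Phys. Rev. A **20**, 595 (1979).

[3] H. Furukawa, Phys. Rev. A **31**, 1103 (1985).

[4] P. Guenoun, R. Gastaud, F. Perrot, and D. Beysens, Phys. Rev. A **36**, 4876 (1987).

[5] M. Laradji, S. Toxvaerd, and O. G. Mouritsen, Phys. Rev. Lett. **77**, 2253 (1996).

[6] V. M. Kendon, J.-C. Desplat, P. Bladon, and M. E. Cates, Phys. Rev. Lett. **83**, 576 (1999); V. M. Kendon *et al.*, J. Fluid Mech. **440**, 147 (2001).

[7] R. V. Kohn and F. Otto, Commun. Math. Phys. **229**, 375 (2002).

[8] Y. Brenier, F. Otto, and C. Seis, SIAM J. Math. Anal. **43**, 114 (2011).

[9] F. Otto, C. Seis, and D. Slepčev, Commun. Math. Sci. **11**, 441 (2013).

[10] G. Alberti, G. Crippa, and A. L. Mazzucato, J. Amer. Math. Soc. **32**, 445 (2019).

[11] J. M. Ball and R. D. James, Arch. Rational Mech. Anal. **100**, 13 (1987).

[12] G. W. Milton, J. Mech. Phys. Solids **40**, 1105 (1992); *The Theory of Composites* (Cambridge University Press, 2002); A. Cherkaev, *Variational Methods for Structural Optimization* (Springer, 2000).

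[13] M. Doi and T. Ohta, J. Chem. Phys. **95**, 1242 (1991).

[14] J.-L. Joly, G. Métivier, and J. Rauch, Ann. Sci. École Norm. Sup. **28**, 51 (1995).

[15] C. Foias and R. Temam, J. Funct. Anal. **87**, 359 (1989); C. D. Levermore and M. Oliver, J. Differential Equations **133**, 321 (1997).

[16] F. Léger, Math. Models Methods Appl. Sci. **28**, 829 (2018); arXiv:1604.00907.

[17] R. Bañuelos and C. N. Moore, *Probabilistic Behavior of Harmonic Functions* (Birkhäuser, 1999).
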